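\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\CU}{\mathsf{CU}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\lev}{lev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\title{A short proof of Schilhan's theorem on maximal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

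\begin{document}

\begin{abstract}
Schilhan proved that the reals may fail to be well-orderable although every
projective hypergraph on them has a maximal independent set. This is compatible
with $\DC_{\omega_1}$ and also with the failure of countable choice for reals,
and with an inaccessible cardinal it extends to $L(\R)$. We give a short proof
of the full theorem. The combinatorial analysis of iterated Sacks forcing behind
the original argument is replaced by the choice of a finite dependent set of
least rank, for an ordinal rank of the kind used in hydra games. One induction
on formulas gives all the absoluteness that is needed.
\end{abstract}

\maketitle

\section{Introduction}

Hamel bases, transcendence bases and Vitali sets are usually built by recursion
along a well-ordering of the reals, and one may ask whether such a well-ordering
can be recovered from them. It cannot. See \cite{BSWY} for Hamel bases,
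\cite{HS} for transcendence bases, and \cite{BCSWY}, \cite{KS} for models that
contain several special sets at once.

These examples have a common form. A \emph{hypergraph} on $Z$ is a family $E$ of
non-empty finite subsets of $Z$, called edges. A subset of $Z$ is
\emph{dependent} if it includes an edge and \emph{independent} otherwise. Taking
as edges the linearly dependent sets over $\mathbb Q$, the algebraically
dependent sets, or the pairs with rational difference, we obtain the three
examples as maximal independent sets. Our aim is a new proof of the following
general result.

\begin{thm}[{Schilhan \cite[Theorem 1.3]{Max}}]\label{thm:main}
If $\ZF$ is consistent, then $\ZF$ together with (1)--(5) has a model of
$\DC_{\omega_1}$ and a model of $\neg\AC_\omega(\R)$.
\begin{enumerate}
\item The reals cannot be well-ordered.
\item For each projective hypergraph on the reals, some union of $\aleph_1$
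compact sets is maximal independent.
\item Hamel bases, transcendence bases and Vitali sets exist.
\item All projective sets have the Baire property.
\item Two-point sets, towers, scales, P-points, Bernstein sets, Luzin sets and
Sierpi\'nski sets exist.
\end{enumerate}
If an inaccessible cardinal is consistent with $\ZFC$, then both models can be
chosen so that (2) and (4) hold with ``in $L(\R)$'' for ``projective'', and
\begin{enumerate}
\setcounter{enumi}{5}
\item each equivalence relation in $L(\R)$, on any set, has a transversal.
\end{enumerate}
\end{thm}

The difficulty lies in a statement about iterated Sacks forcing: given a name
for a real, find a compact independent set which either contains that real or
becomes dependent when the real is added. The corresponding problem for graphs
was solved by Schrittesser \cite{Schrittesser}. For hypergraphs, \cite{Max}
imports the main lemma of \cite{Tree}, a dichotomy for mutually Cohen generic
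tuples over countable models. Its proof takes up Section~3 of \cite{Tree}, and
it is adapted in \cite{Max} by means of $\omega$-universally Baire sets.

We prove the statement directly in Section~\ref{sec:rank}. A finite subset of
$(2^\omega)^\alpha$ is a finite tree, and we give it an ordinal rank. Take a
dependent set of least rank, remove any one of its points $x$, and attach the
remaining points to every $y$ near $x$ in the way they were attached to $x$. All
finite subsets of the resulting compact set lie in sets of smaller rank, so it
is independent. Yet it becomes dependent when any of the points $y$ is added.
This needs no induction on $\alpha$ and no countable models. The rank comes from
the hydra game of Kirby and Paris \cite{KP} and from Dershowitz's recursive path
ordering \cite{Dershowitz}. What is new is its use here.

There are two smaller simplifications. One induction gives projective and
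$L(\R)$ absoluteness for all intermediate models, without an analysis of Solovay
models. Also, our choiceless models have the form $L(X)$, so no symmetric system
has to be set up. The overall plan remains that of \cite{Max}: iterate Sacks
forcing over a model of comeager uniformization, and assemble a maximal set from
compact pieces coded in the ground model. The treatment of real parameters, of
Bernstein sets and of transversals also follows that paper. No result of
\cite{Max} or \cite{Tree} is assumed. Beyond textbook material, we use only the
classical Facts~\ref{fact:prisms}, \ref{fact:sacks} and~\ref{fact:cu}.

We recall the notions in (5). A \emph{two-point set} is a subset of $\R^2$ with
exactly two points on each line. A \emph{tower} is a $\subseteq^*$-decreasing
sequence in $[\omega]^\omega$ with no infinite pseudo-intersection, and a
\emph{scale} is a $<^*$-increasing cofinal sequence in $\omega^\omega$. A
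\emph{P-point} is a non-principal ultrafilter on $\omega$ that contains a
pseudo-intersection of each of its countable subsets. A \emph{Bernstein set}
splits every perfect set. An uncountable set is \emph{Luzin}
(\emph{Sierpi\'nski}) if its meager (null) subsets are countable.

\section{Preliminaries}

\subsection{Weak choice principles}

$\AC_\omega(\R)$ asserts that countable families of non-empty sets of reals have
choice functions. $\DC_{\omega_1}$ asserts that if $\Psi$ maps $S^{<\omega_1}$
to non-empty subsets of $S$, then some $g\colon\omega_1\to S$ satisfies
$g(i)\in\Psi(g\res i)$ for all $i<\omega_1$.

\subsection{Iterations of Sacks forcing}

For a countable set $C$ of ordinals, let $Q_C=(2^\omega)^C$. For $x,y\in Q_C$,
let $\Delta(x,y)$ be the least $\beta$ with $x(\beta)\ne y(\beta)$, or $\infty$
if $x=y$.

\begin{definition}
A map $h\colon Q_C\to Q_C$ is \emph{projection-keeping} if it is continuous and
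$\Delta(h(x),h(y))=\Delta(x,y)$ for all $x,y$. The range of such a map is a
\emph{prism}.
\end{definition}

Projection-keeping maps are homeomorphisms onto their ranges. They are closed
under composition, so they send prisms to prisms. Every basic open set is a
prism, as we see by prefixing finite strings to finitely many coordinates.

Let $W=V[\bar s]$, where $\bar s=\langle s_\beta:\beta<\lambda\rangle$ is
generic for the countable support iteration of Sacks forcing of length
$\lambda$, and let $W_\beta=V[\bar s\res\beta]$. Closed sets and continuous maps
are reinterpreted in larger models through their codes. In particular, a compact
subset of $(\omega^\omega)^k$ is coded by a finitely branching tree.

\begin{fact}[{\cite{Kanovei}, \cite[Chapter 7]{CP}}]\label{fact:prisms}
The iteration is equivalent to forcing with prisms $X\subseteq Q_C$, for
countable $C\subseteq\lambda$, where $Y\subseteq Q_D$ extends $X$ if
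$C\subseteq D$ and $Y\res C\subseteq X$. Such an $X$ forces $\bar s\res C\in X$.
If $\dot z$ names an element of $\omega^\omega$, then densely many $X$ force
$\dot z=f(\bar s\res C)$ for some continuous $f\colon X\to\omega^\omega$ in $V$.
\end{fact}

\begin{fact}[{\cite{BL}, \cite[Chapters 6 and 7]{BJ}}]\label{fact:sacks}
Assume $\CH$ and $\lambda\le\omega_2$.
\begin{enumerate}
\item The iteration is proper and $\aleph_2$-cc. For $\beta<\lambda$ we have
$s_\beta\notin W_\beta$, and $\bar s\res[\beta,\lambda)$ is generic over
$W_\beta$ for the countable support iteration of Sacks forcing as computed there.
\item Each function in $\omega^\omega\cap W$ is dominated by one in $V$. Each
meager or null set in $W$ is covered by a Borel set of the same kind coded in
$V$. Each selective ultrafilter of $V$ generates an ultrafilter in $W$.
\end{enumerate}
\end{fact}

\subsection{Definable sets}

We treat the two cases of Theorem~\ref{thm:main} together, using a language
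$\cL$ whose variables range over $\omega^\omega$. In the \emph{projective case},
$\cL$ is generated from the arithmetical formulas by $\wedge$, $\vee$ and real
quantifiers. In the \emph{$L(\R)$ case} we also allow conjunctions and
disjunctions of well-ordered families. Here we admit only formulas that belong
to $L$ and have finitely many free variables. In both cases $\cL$ is closed
under negation, up to equivalence. A set is \emph{$\cL$-definable} if it is
defined by a formula of $\cL$ with a real parameter. In the first case these are
the projective sets. In the second they are the sets of reals in $L(\R)$, by the
following standard observation.

\begin{lemma}[$\ZF$]\label{lem:language}
In the $L(\R)$ case, every $\cL$-definable set lies in $L(\R)$. Conversely, if
$\langle A_\xi:\xi<\theta\rangle\in L(\R)$ is a sequence of sets of reals, then
all the $A_\xi$ are $\cL$-definable from one real parameter.
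\end{lemma}

\begin{proof}
Satisfaction for $\cL$ can be evaluated inside $L(\R)$. For the converse, the
sequence is definable over some $L_\gamma(\R)$ from ordinals and a real. So it
suffices to translate first-order statements over $L_\gamma(\R)$ about reals and
fixed ordinals into $\cL$.

Each element of $L_\gamma(\R)$ is the value $t(z)$ of a term $t$ at a real $z$.
The terms of level $0$ are the identity and constants for the elements of
$V_\omega$. A term of level $\eta+1$ consists of a first-order formula and
finitely many terms of level at most $\eta$, whose arguments are coded into one
real. It denotes the subset of $L_\eta(\R)$ so defined. The terms of level at
most $\gamma$ form a set in $L$, and every ordinal is the constant value of a
term. We translate statements about values of terms by recursion on $\gamma$,
working in $L$. A quantifier $\exists u$ becomes $\bigvee_t\exists z$. An atomic
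statement is arithmetical if both terms have level $0$. Otherwise the larger
level is some $\eta+1$, and the statement can be rewritten as a first-order
statement over $L_\eta(\R)$.
\end{proof}

Let $\CU$ be the statement that for every $\cL$-definable
$P\subseteq2^\omega\times\omega^\omega$ with non-empty vertical sections, there
is a continuous function on a comeager subset of $2^\omega$ whose graph is
included in $P$.

\begin{fact}\label{fact:cu}
In the projective case, $\ZFC+\CU$ is consistent if $\ZF$ is (Shelah
\cite{Shelah}). In the $L(\R)$ case, $\CU$ holds after the L\'evy collapse of an
inaccessible cardinal to $\omega_1$ (Solovay \cite{Solovay}).
\end{fact}

Applied to characteristic functions, $\CU$ shows that $\cL$-definable sets have
the Baire property. In the $L(\R)$ case, with $\ZFC$, it follows that
\begin{equation}\label{eq:meager}
\text{a well-ordered sequence of meager sets lying in $L(\R)$ has meager union.}
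\end{equation}
Otherwise pass to the shortest initial segment whose union $B$ is non-meager.
The relation ``$z$ appears no later than $y$'' on $B$ has the Baire property and
meager sections, so it is meager by the Kuratowski--Ulam theorem. Together with
its converse it covers $B\times B$, which is impossible.

\subsection{The models}\label{sec:models}

The truth of $\CU$ depends only on the set of reals. So, starting from
Fact~\ref{fact:cu}, we may force $\CH$ without adding reals and pass to $L[A]$
for a set $A\subseteq\omega_1$ that codes all reals. From now on,
\[
V=L[A]\text{ satisfies }\CH+\CU,\qquad\text{and}\qquad
\lambda\in\{\omega,\omega_2\}.
\]
Let $H_\beta=\mathcal P(\omega_1)\cap W_\beta$,
$\vec H=\langle H_\beta:\beta<\lambda\rangle$ and
$H=\bigcup_{\beta<\lambda}H_\beta$. Our model is
\[
M=L(\vec H),
\]
the least inner model of $\ZF$ containing $\vec H$. It includes $V$ and the
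reals of each $W_\beta$, $\beta<\lambda$. Finite sequences from $H$ are coded by
elements of $H$. Hence, just as for $L(\R)$, there is a surjection
$\Phi\colon\mathrm{Ord}\times H\to M$ definable in $M$ from $\vec H$. For a real
$z\in W$, let $\lev(z)$ be the least $\beta$ with $z\in W_\beta$.

\begin{lemma}\label{lem:model}
Every real of $M$ has level less than $\lambda$, and the restriction of $\lev$
to these reals lies in $M$. In $M$ the reals cannot be well-ordered. If
$\lambda=\omega$, then $\AC_\omega(\R)$ fails in $M$. If $\lambda=\omega_2$, then
$\DC_{\omega_1}$ holds in $M$.
\end{lemma}

\begin{proof}
We claim that a real definable in $W$ from $\vec H$ and parameters in $W_\beta$
lies in $W_\beta$. View $W$ as an extension of $W_\beta$ by prisms indexed in
$[\beta,\lambda)$. Let $X=h[Q_C]$ be a condition, with $h$ projection-keeping.
Then $Y\mapsto(h\times\mathrm{id})[Y]$ is an isomorphism from the dense set of
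conditions whose index set includes $C$ onto the conditions below $X$. It
replaces the generic sequence by its image under $h\times\mathrm{id}$. As $h$ is
projection-keeping and coded in $W_\beta$, this changes none of the models
$W_\gamma$, and so it does not change $\vec H$. Thus a statement about $\vec H$
and parameters in $W_\beta$ that is forced by $X$ is forced by every condition.
The claim follows.

Each element of $M$ is $\Phi(\xi,a)$ for some $\xi$ and some $a\in H_\beta$,
$\beta<\lambda$. By the claim, each real of $M$, and indeed each well-orderable
set of reals of $M$, is confined to a single $W_\beta$. The levels can be read
off from $\vec H$. Since $s_\beta\in M$ has level $\beta+1$, the reals are not
well-orderable in $M$. For $\lambda=\omega$, the non-empty sets
$\{z:\lev(z)=n+1\}$ have no choice function in $M$.

Let $\lambda=\omega_2$. By the $\aleph_2$-cc, $H=\mathcal P(\omega_1)^W$. Given
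$\Psi\in M$, work in $W$. Recursively choose $a_i\in H$ such that
$\Phi(\xi,a_i)\in\Psi(g\res i)$ for some $\xi$, and put $g(i)=\Phi(\xi,a_i)$ for
the least such $\xi$. For $j\le\omega_1$, the sequence
$\langle a_i:i<j\rangle$ is coded in $H$, and $M$ can recover $g\res j$ from it.
So the recursion never stops, and $g\in M$.
\end{proof}

\section{Independent sets in prisms}\label{sec:rank}

This section is in $\ZFC$ and uses no forcing. Fix $0<\alpha<\omega_1$ and write
$Q=Q_\alpha$.

\subsection{Splitting types}

The \emph{type} of a tuple $(x_0,\dots,x_{n-1})$ of distinct points of $Q$ is
the matrix $\tau=(\Delta(x_i,x_j))_{i,j<n}$. There are countably many types. Let
$T_\tau$ be the set of tuples of type $\tau$, and let
\[
\overline T_\tau=\{\bar y\in Q^n:\Delta(y_i,y_j)\ge\tau_{ij}
\text{ for all }i,j<n\}.
\]
This is a product of copies of $2^\omega$, one for each $\beta<\alpha$ and each
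class of the equivalence relation ``$\tau_{ij}>\beta$'' on $n$. The set $T_\tau$
is defined inside it by finitely many inequalities between distinct factors, so
it is dense and open. Passing to a subtuple projects onto some of the factors,
and hence is a continuous open map between the corresponding spaces.

The next lemma is a form of Mycielski's theorem \cite{Mycielski}, with a Baire
category proof in the manner of Kuratowski \cite{Kuratowski}. It takes the place
of \cite[Lemma~4.21]{Tree}.

\begin{lemma}\label{lem:mycielski}
Let $G_\tau\subseteq\overline T_\tau$ be comeager for each type $\tau$. Then some
projection-keeping $h$, applied to each entry, maps $T_\tau$ into $G_\tau$ for
every $\tau$.
\end{lemma}

\begin{proof}
We may assume $G_\tau\subseteq T_\tau$. Let $\cF$ be the set of continuous
$h\colon Q\to Q$ with $\Delta(h(x),h(y))\ge\Delta(x,y)$ for all $x,y$. It is
closed in the uniform topology, hence Polish. We show that for compact
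$J\subseteq T_\tau$ and dense open $D\subseteq\overline T_\tau$, the open set
$\{h\in\cF:h[J]\subseteq D\}$ is dense. Since each $T_\tau$ is $\sigma$-compact,
the Baire category theorem then gives $h\in\cF$ with $h[T_\tau]\subseteq G_\tau$
for all $\tau$. This $h$ preserves the types of pairs, so it is
projection-keeping.

Let $h\in\cF$. For finite $b\subseteq\alpha\times\omega$, let $p_b\in\cF$ be the
map that sets all bits outside $b$ to $0$. As $b$ grows, $p_b$ tends uniformly
to the identity. So we can fix $b$ such that $h\circ p_b$ is as close to $h$ as
we like and, by compactness, $p_b[J]\subseteq T_\tau$. List the finite set
$p_b[Q]$ as a tuple $\bar a$, of type $\sigma$. Then
$h(\bar a)\in\overline T_\sigma$. Consider the $\bar c\in\overline T_\sigma$ such
that, for every subtuple of $\bar a$ of type $\tau$ (in any order), the
corresponding subtuple of $\bar c$ is in $D$. They form a finite intersection of
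dense open sets, so we can take such a $\bar c$ close to $h(\bar a)$. Put
$g(x)=c_i$ when $p_b(x)=a_i$. Then $g\in\cF$ is close to $h$ and
$g[J]\subseteq D$.
\end{proof}

\begin{cor}\label{cor:prism}
Every non-meager subset of $Q$ with the Baire property includes a prism.
\end{cor}

\begin{proof}
The set is comeager in a basic open set $g[Q]$, where $g$ is projection-keeping.
Apply the lemma, for tuples of length one, to its preimage under $g$.
\end{proof}

\subsection{A rank for finite sets}

Let $\oplus$ be the natural sum of ordinals, which is commutative, associative
and strictly increasing in each argument. Let $\varphi_\delta$ be the Veblen
functions: $\varphi_0(\xi)=\omega^\xi$, and for $\delta>0$, $\varphi_\delta$
enumerates the common fixed points of the $\varphi_\gamma$ with $\gamma<\delta$.
We use only the following properties. Each $\varphi_\delta$ is strictly
increasing, so $\xi\le\varphi_\delta(\xi)$. The ordinals below a value of
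$\varphi_\delta$ are closed under $\oplus$ and under $\varphi_\gamma$ for every
$\gamma<\delta$.

\begin{definition}
For finite $F\subseteq Q$ with at least two points, let $\delta(F)$ be the least
coordinate at which two of them differ. The \emph{pieces} of $F$ are the classes
into which it is divided by the value at $\delta(F)$. Define $\rho(\emptyset)=0$,
$\rho(\{x\})=1$ and
\[
\rho(F)=\varphi_{\delta(F)}\bigl(\rho(F_0)\oplus\dots\oplus\rho(F_k)\bigr),
\]
where $F_0,\dots,F_k$ are the pieces of $F$.
\end{definition}

The rank of a set depends only on its type. If $F\neq\emptyset$, then the
ordinals below $\rho(F)$ are closed under $\oplus$.

Fix $x\in Q$. For $y,z\in Q$, let $z^y$ be the point that agrees with $y$ below
$\Delta(x,z)$ and with $z$ from there on. Thus $x^y=y$ and $z^x=z$. For a finite
set $F\ni x$ and $Y\subseteq Q$, put
\[
F*Y=\{z^y: z\in F\setminus\{x\},\ y\in Y\}.
\]
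As in a hydra game, we have cut off the head $x$ and allowed many copies of the
remainder to grow. We will require that
\begin{equation}\label{eq:close}
y(\Delta(x,z))\ne z(\Delta(x,z))\quad
\text{for all }y\in Y\text{ and }z\in F\setminus\{x\}.
\end{equation}
This holds whenever $Y$ lies in a small enough neighborhood of $x$.

\begin{lemma}\label{lem:hydra}
If $F\ni x$ and $Y$ are finite and satisfy \eqref{eq:close}, then
$\rho(F*Y)<\rho(F)$.
\end{lemma}

\begin{proof}
We use induction on $|F|+|Y|$. If $F=\{x\}$ or $Y=\emptyset$, then $F*Y$ is
empty. Otherwise let $\delta=\delta(F)$, and let $F_0,\dots,F_k$ be the pieces of
$F$, with $x\in F_0$. Note that $z^y\res\delta=y\res\delta$ for all $z\in F$.

\emph{Case 1: two points of $Y$ differ below $\delta$.} Let
$\gamma=\delta(Y)<\delta$, and let $Y_1,\dots,Y_m$ be the pieces of $Y$. Then
$\delta(F*Y)=\gamma$, and the pieces of $F*Y$ are the sets $F*Y_j$. By induction
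each has rank below $\rho(F)$. Since $\rho(F)$ is a value of $\varphi_\delta$,
\[
\rho(F*Y)=\varphi_\gamma\bigl(\rho(F*Y_1)\oplus\dots\oplus\rho(F*Y_m)\bigr)
<\rho(F).
\]

\emph{Case 2: all points of $Y$ agree below $\delta$.} Then so do all points of
$F*Y$. Divide $Y$ into $Y_1,\dots,Y_m$ according to the value at $\delta$. For
$z\in F_i$ with $i\ge1$, the point $z^y$ does not depend on $y\in Y$ and has
value $z(\delta)$ at $\delta$. These points form a set $F_i'$ of the same type as
$F_i$. For $z\in F_0\setminus\{x\}$ we have $z^y(\delta)=y(\delta)$, which by
\eqref{eq:close} is not the value of any $F_i'$ at $\delta$. So the value at
$\delta$ divides $F*Y$ into the non-empty sets among
\[
F_0*Y_1,\ \dots,\ F_0*Y_m,\ F_1',\ \dots,\ F_k'.
\]
Let $\xi$ be the natural sum of their ranks. By induction each of the first $m$
ranks is below $\rho(F_0)$, and hence so is their natural sum. Therefore
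$\xi<\rho(F_0)\oplus\dots\oplus\rho(F_k)$. Now $\rho(F*Y)$ is $\xi$ if only one
of the sets is non-empty, and $\varphi_\delta(\xi)$ otherwise. Either way,
$\rho(F*Y)\le\varphi_\delta(\xi)<\rho(F)$.
\end{proof}

\begin{prop}\label{prop:key}
Let $E$ be a hypergraph on a Polish space $Z$ and let $f\colon Q\to Z$ be
continuous. Call a finite subset of $Q$, or a tuple listing it, \emph{bad} if its
image under $f$ is dependent. Suppose that the bad tuples in each
$\overline T_\tau$ form a set with the Baire property. Then there are a prism $X$
and a compact independent set $K\subseteq Z$ such that for every $u\in f[X]$,
either $u\in K$ or $K\cup\{u\}$ is dependent.
\end{prop}

\begin{proof}
In each $\overline T_\tau$, the set of bad tuples agrees with an open set on some
comeager $G_\tau$. Take $h$ from Lemma~\ref{lem:mycielski} and replace $f$ by
$f\circ h$. This is harmless, as $h$ sends prisms to prisms. Now the bad tuples
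of type $\tau$ form an open subset of $T_\tau$, and so of $\overline T_\tau$.

If no set is bad, take $X=Q$ and $K=f[Q]$. Otherwise let
$F=\{z_0,\dots,z_{n-1}\}$ be a bad set of least rank, let $\tau$ be the type of
$\bar z$, and fix any $x\in F$. The map
\[
y\mapsto(z_0^y,\dots,z_{n-1}^y)
\]
is continuous and sends $x$ to $\bar z$. Its values lie in $\overline T_\tau$:
if $\beta<\Delta(z_i,z_j)$, then $z_i^y(\beta)$ and $z_j^y(\beta)$ are both equal
to $y(\beta)$ or both equal to $z_i(\beta)$. So $x$ has a basic open neighborhood
$X$ which satisfies \eqref{eq:close} and on which all the values are bad. That
is, $\{y\}\cup(F*\{y\})$ is bad for every $y\in X$.

The set $X$ is a prism. Let $K=f[F*X]$, which is compact. Then $K\cup\{f(y)\}$ is
dependent for every $y\in X$. A finite subset of $K$ is included in $f[F*Y]$ for
some finite $Y\subseteq X$. By Lemma~\ref{lem:hydra} and the minimality of
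$\rho(F)$, the set $F*Y$ is not bad. Hence $K$ is independent.
\end{proof}

\section{Generic absoluteness}

We return to the models of Section~\ref{sec:models}. The first lemma is the usual
density argument behind the covering property axiom of \cite{CP}.

\begin{lemma}\label{lem:cover}
In $V$, let $Z\subseteq(\omega^\omega)^k$ be closed and let $\cD$ be a family of
compact sets. Suppose that for all $0<\alpha<\omega_1$ and all continuous
$f\colon Q_\alpha\to Z$ there is a prism $X$ with $f[X]\in\cD$. Then in $W$ the
members of $\cD$ cover $Z$.
\end{lemma}

\begin{proof}
Let $\dot z$ name a point of $Z$. By Fact~\ref{fact:prisms}, any condition
extends to a prism $h[Q_C]$ that forces $\dot z=f(\bar s\res C)$. Here $h$ is
projection-keeping, $f$ is continuous, and we may assume $C\neq\emptyset$. The
map $f\circ h$ takes values in $Z$, since otherwise a smaller prism would force
$\dot z\notin Z$. Identifying $C$ with its order type, we find a prism $X$ with
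$f[h[X]]\in\cD$. The condition $h[X]$ forces $\dot z$ into this set.
\end{proof}

\begin{lemma}\label{lem:abs}
Let $N$ be an inner model of $\ZF$ with $V\subseteq N\subseteq W$. Then formulas
of $\cL$ with real parameters from $V$ are absolute between $V$ and $N$.
\end{lemma}

\begin{proof}
We prove the following by induction on $\psi\in\cL$:
\begin{quote}
if $K\subseteq(\omega^\omega)^k$ is a compact set of $V$ and $\psi$ holds at
every point of $K$ in $V$, then $\psi$ holds at every point of $K$ in $N$.
\end{quote}
The lemma follows by applying this to singletons, for $\psi$ and for its
negation. For arithmetical $\psi$ we use $\mathbf\Pi^1_1$ absoluteness, and
conjunctions are immediate.

Let $\psi(z)$ be $\forall w\,\chi(z,w)$. By Lemma~\ref{lem:cover}, each real $w$
of $N$ lies in some compact set $K'$ coded in $V$. Apply the induction hypothesis
to $\chi$ and $K\times K'$.

Let $\psi(z)$ be $\exists w\,\chi(z,w)$. In $V$, let $\cD$ consist of the
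projections of the compact sets $K'$ on which $\chi$ holds everywhere. Given a
continuous $f\colon Q_\alpha\to K$, use $\CU$ to find $g$, continuous on a
comeager set, such that $\chi(f(y),g(y))$ holds there. By
Corollary~\ref{cor:prism} that set includes a prism $X$, and
$K'=\{(f(y),g(y)):y\in X\}$ shows that $f[X]\in\cD$. By Lemma~\ref{lem:cover},
each $z\in K$ in $N$ lies in the projection of some such $K'$. K\"onig's lemma
gives $w\in N$ with $(z,w)\in K'$, and $\chi(z,w)$ holds in $N$ by induction.

Let $\psi$ be $\bigvee_\xi\chi_\xi$. In $V$, let $\cD$ consist of the compact
sets on which a single $\chi_\xi$ holds everywhere. Given a continuous
$f\colon Q_\alpha\to K$, one of the sets $\{y:\chi_\xi(f(y))\}$ is non-meager.
This is clear for a finite disjunction, and otherwise follows from
\eqref{eq:meager}. That set includes a prism $X$, and $f[X]\in\cD$. We conclude
by Lemma~\ref{lem:cover} and the induction hypothesis.
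\end{proof}

\section{A two-point set}

We get a two-point set from a transcendence basis, without reference to the
model. The construction on concentric circles is due to Chad, Knight and
Suabedissen \cite{CKS}; see also \cite{Miller}, \cite{Schmerl} and \cite{BS}. We
give the details to show that no further choice is involved.

\begin{lemma}[$\ZF$]\label{lem:twopoint}
If $\R$ has a transcendence basis $B$, then there is a two-point set.
\end{lemma}

\begin{proof}
Diagonalization gives an algebraically independent $\omega$-sequence of reals.
Each of its terms is algebraic over a least finite subset of $B$. These finite
sets are linearly ordered as sets of reals, so their union is countable, and it
is infinite. Thus there are distinct $b_0,b_1,\ldots\in B$. Let $k_n$ be the
field of reals algebraic over $\mathbb Q(B\setminus\{b_m:m\ge n\})$. These fields
increase to $\R$, and $r_n=n+|b_n|$ lies in $k_{n+1}\setminus k_n$. A
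\emph{$k_n$-line} is a line with an equation over $k_n$.

We build increasing sets $P_n\subseteq k_n^2\setminus\{0\}$ with no three
collinear points, starting from $P_0=\emptyset$. For each $k_n$-line $\ell$ at
distance less than $r_n$ from the origin, add the lexicographically first
$2-|\ell\cap P_n|$ of its two points of norm $r_n$. Let $P_{n+1}$ be the result.
Once we know that no three of its points are collinear, $\bigcup_nP_n$ is a
two-point set, because every line is considered at some stage.

The new points lie in $k_{n+1}^2\setminus k_n^2$, so each of them is on only one
$k_n$-line. Hence $k_n$-lines contain at most two points of $P_{n+1}$. Any other
line contains at most one old point and at most two new ones. Suppose such a line
contains an old point $o$ and new points $p\neq q$. Let $\ell\ni p$ and
$\ell'\ni q$ be $k_n$-lines. Neither passes through $o$, so
$\ell'=\{z:v\cdot(z-o)=1\}$ for some $v\in k_n^2$. Write $q-o=\mu(p-o)$. Then
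$\mu\,v\cdot(p-o)=1$. The power of $o$ with respect to the circle is
$\mu|p-o|^2=|o|^2-|p|^2$. Therefore
\[
|p-o|^2=\bigl(|o|^2-|p|^2\bigr)\,\bigl(v\cdot(p-o)\bigr).
\]
In an affine parametrization of $\ell$ over $k_n$, the parameter of $p$ is not in
$k_n$, so it is transcendental over $k_n$. Hence this equation is a polynomial
identity, valid for all $p\in\ell$. Comparing degrees and leading coefficients,
we find that $v\cdot(p-o)=-1$ on $\ell$. The equation then reduces to
$o\cdot(p-o)=0$. Since $o\ne0$, this defines a line through $o$, which must be
$\ell$. This is a contradiction.
\end{proof}

\section{Main results}

Fix a recursive coding $c\mapsto e_c$ of the non-empty finite subsets of
$\omega^\omega$ by reals. For $\psi\in\cL$ and a real $r$, let $E_{\psi,r}$ be
the hypergraph $\{e_c:\psi(c,r)\}$.

\begin{thm}\label{thm:maximal}
For each $\psi\in\cL$ there is a sequence $\langle K_i:i<\omega_1\rangle\in V$ of
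compact subsets of $(\omega^\omega)^2$ such that in $M$, for every real $r$, the
union of the vertical sections $(K_i)_r$ is maximal $E_{\psi,r}$-independent.
\end{thm}

\begin{proof}
Let $E$ be the hypergraph on $(\omega^\omega)^2$ whose edges are the sets
$\{r\}\times e_c$ with $\psi(c,r)$. Each edge lies in one vertical section, so it
suffices to make $\bigcup_iK_i$ maximal $E$-independent in $M$.

Work in $V$. By $\CH$, list all continuous maps from the spaces $Q_\alpha$,
$0<\alpha<\omega_1$, to $(\omega^\omega)^2$ as $\langle f_i:i<\omega_1\rangle$.
Suppose that $I_i=\bigcup_{j<i}K_j$ has been constructed and is $E$-independent.
The non-empty finite sets $e$ for which $I_i\cup e$ is $E$-dependent form an
$\cL$-definable hypergraph. By $\CU$, Proposition~\ref{prop:key} applies to it
and to $f_i$. We get a prism $X_i$ and a compact set $K_i$ such that
\begin{quote}
$I_i\cup K_i$ is $E$-independent, and for each $u\in f_i[X_i]$, either
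$u\in K_i$ or $I_i\cup K_i\cup\{u\}$ is $E$-dependent.
\end{quote}
This is a statement of $\cL$ about a real of $V$ that codes $f_i[X_i]$ and
$\langle K_j:j\le i\rangle$. By Lemma~\ref{lem:abs} it holds in $M$. So
$\bigcup_iK_i$ is independent in $M$. By Lemma~\ref{lem:cover}, every point of
$(\omega^\omega)^2$ in $M$ belongs to some $f_i[X_i]$, and maximality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $M$ is as required, with $\lambda=\omega_2$ for $\DC_{\omega_1}$ and
$\lambda=\omega$ for $\neg\AC_\omega(\R)$. These two assertions and (1) are in
Lemma~\ref{lem:model}.

(2) and (3): For hypergraphs on $\omega^\omega$, use Theorem~\ref{thm:maximal},
together with Lemma~\ref{lem:language} in the $L(\R)$ case. For a hypergraph on
$\R$ or $2^\omega$, take a continuous surjection $\pi$ from $\omega^\omega$, and
declare $e$ to be an edge if $\pi[e]$ is dependent. Then $\pi$ maps maximal
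independent sets to maximal independent sets and compact sets to compact sets.
The sets in (3) are instances of (2).

(4): A witness to the Baire property is coded by a real. So for each
$\psi\in\cL$, the assertion that $\{z:\psi(z,r)\}$ has the Baire property for all
$r$ is a sentence of $\cL$. It holds in $V$, and hence in $M$.

(5): Lemma~\ref{lem:twopoint} gives a two-point set. The reals of even level form
a Bernstein set. Indeed, a perfect set of $M$ includes the range of a continuous
injection $g$ on $2^\omega$ that is coded in some $W_\beta$, $\beta<\lambda$, and
$g(s_\gamma)$ has level $\gamma+1$ whenever $\beta\le\gamma<\lambda$.

By $\CH$, the model $V$ has a scale, a Luzin set, a Sierpi\'nski set, and a
$\subseteq^*$-decreasing sequence $\langle a_i:i<\omega_1\rangle$ that generates
a selective ultrafilter. Now use Fact~\ref{fact:sacks}. The scale stays cofinal.
A meager (null) subset of the Luzin (Sierpi\'nski) set in $M$ is covered by a
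meager (null) Borel set coded in $V$, and so is included in a countable set of
$V$. The $a_i$ still generate an ultrafilter in $M$, so they form a tower. That
ultrafilter is a P-point, because $\omega_1$ remains regular.

(6): In the $L(\R)$ case, work in $M$ and let ${\sim}\in L(\R)$ be an equivalence
relation on a non-empty set $S$. In $L(\R)$ there are an ordinal $\theta$ and a
surjection $\pi\colon\theta\times\omega^\omega\to S$. For $\xi<\theta$, let
$E_\xi$ have as edges
\begin{itemize}
\item the singletons $\{z\}$ such that $\pi(\xi,z)\sim\pi(\zeta,w)$ for some
$\zeta<\xi$ and some $w$;
\item the pairs $\{z,w\}$ such that $z\neq w$ and $\pi(\xi,z)\sim\pi(\xi,w)$.
\end{itemize}
By Lemma~\ref{lem:language} there is one real $r$ such that each $E_\xi$ has the
form $E_{\psi,r}$. By Theorem~\ref{thm:maximal}, for each $\xi$ there is a
sequence of codes for compact sets in $L[A]$ whose sections at $r$ have as their
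union a maximal $E_\xi$-independent set $I_\xi$. Take the least such sequence in
the canonical well-ordering of $L[A]$. Then
$\{\pi(\xi,z):\xi<\theta,\ z\in I_\xi\}$ belongs to $M$. It meets each class
exactly once, namely at the first $\xi$ for which the class meets
$\pi[\{\xi\}\times\omega^\omega]$.
\end{proof}

\begin{remark}
We have taken projective sets to be those defined by formulas. As observed in
\cite{Max}, nothing changes in such models if one starts from the
$\sigma$-algebra generated by the open sets, even when $\AC_\omega(\R)$ fails. By
(2) we can select one code for each $\mathbf\Sigma^1_1$ set. So these sets are
closed under countable unions and intersections, and all Borel sets are
$\mathbf\Delta^1_1$.
\end{remark}

\section{Open problems}

Schilhan asks in \cite[Question~6.1]{Max} whether the inaccessible cardinal is
necessary. In our proof it serves only to provide $\CU$ in the $L(\R)$ case. The
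last part of Theorem~\ref{thm:main} is therefore consistent relative to $\ZFC$
together with that instance of $\CU$. The other half of his question is not
settled by our argument.

\begin{quest}[Schilhan]
In Theorem~\ref{thm:main}, can all hypergraphs in $L(\R)$, on arbitrary sets,
have maximal independent sets?
\end{quest}

Proposition~\ref{prop:key} still applies to each part
$\{\xi\}\times\omega^\omega$ of such a hypergraph. The obstacle is that
uncountably many earlier choices of compact sets need not form a set in $L(\R)$.

\end{document}
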